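\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\bchi}{\overline{\chi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Moments of a weighted mean square of $L$-functions by residues]{Moments of a weighted mean square of Dirichlet $L$-functions by a single residue computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darses, Ringeling and Royer (2025) found a closed form for the moments of the measure $|L(1/2+it,\chi)|^2dt/\cosh(\pi t)$, where $\chi$ is a primitive character. Their proof goes through twisted Eisenstein series, the functional equation of $L(\cdot,\chi)$ and a shifted Euler--Maclaurin formula in the complex domain. We give a short proof that uses none of these. By Plancherel's theorem, the moments reduce to integrals of a monomial times a periodic function, and one rectangular contour evaluates such an integral. The argument applies to every non-principal character. We also recover the Taylor coefficients of the twisted period function.
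\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Throughout, $\chi$ is a primitive Dirichlet character modulo $q>1$. We put $e(z)=e^{2\pi iz}$, $\xi=e(1/q)$ and $\tau(\chi)=\sum_{a=1}^{q-1}\chi(a)\xi^a$. The Bernoulli polynomials are written $B_k(\cdot)$, and $\varphi$ is Euler's function. The non-central Stirling numbers $S_{-1/2}(N,k)$ of \cite{Kou82} are determined, for $N,k\geq0$, by
\[
S_{-1/2}(N+1,k)=S_{-1/2}(N,k-1)+\left(k+\tfrac12\right)S_{-1/2}(N,k),
\]
with $S_{-1/2}(0,0)=1$, $S_{-1/2}(0,k)=0$ for $k\geq1$, and $S_{-1/2}(N,-1)=0$. We study the measure and the moments
\[
d\nu_\chi(t)=\left|L\left(\tfrac12+it,\chi\right)\right|^2\frac{dt}{\cosh(\pi t)},\qquad
m_N(\chi)=\int_{-\infty}^\infty t^N\,d\nu_\chi(t).
\]
Our purpose is to give a short proof of the main theorem of Darses, Ringeling and Royer.

\begin{theo}[{\cite[Theorem 1.1]{DRR25}}]\label{th-main}
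Let $\chi$ be primitive modulo $q>1$ and let $N\geq0$. Then
\begin{multline*}
m_N(\chi)=-\chi(-1)(-1)^{\lfloor N/2\rfloor}B_N\left(\frac12\right)\frac{\varphi(q)}{q}\\
+\sum_{k=1}^{N+1}S_{-1/2}(N,k-1)\frac{(2\pi iq)^k}{q^2k^2}\sum_{1\leq a,b\leq q}B_k\left(\frac aq\right)B_k\left(\frac bq\right)\mathscr T_{\chi,N}(ab)\,\xi^{ab},
\end{multline*}
with $\mathscr T_{\chi,N}(c)=-i^N\left[\tau(\bchi)\chi(c)+(-1)^N\tau(\chi)\bchi(c)\right]$.
\end{theo}

It is easier to integrate binomial coefficients than powers of $t$. For $n,k\geq0$, set
\begin{align}
\mu_n(\chi)&=\int_{-\infty}^\infty\binom{-\frac12-it}{n}\,d\nu_\chi(t),\notag\\
W_k(\chi)&=-\frac{(2\pi iq)^k}{q^2\,k!}\,\tau(\bchi)\sum_{1\leq a,b\leq q}B_k\left(\frac aq\right)B_k\left(\frac bq\right)\chi(ab)\,\xi^{ab}.\label{def-W}
\end{align}
Theorem \ref{th-main} follows by a change of basis from the next identity, which is a sum of $q-1$ residues.

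\begin{theo}\label{th-binom}
For every $n\geq0$,
\[
(n+1)\,\mu_n(\chi)=W_{n+1}(\chi)+(-1)^n\sum_{k=0}^{n+1}\binom{n+1}{k}W_k(\bchi).
\]
\end{theo}

The second main result of \cite{DRR25} concerns the functions defined for $\im v>0$ by
\[
E_\chi(v)=\frac1{\tau(\chi)}\sum_{m\geq1}\chi(m)d(m)e(mv/q),\qquad
\psi_\chi(v)=E_\chi(v)-\frac{\chi(-1)}{v}E_{\bchi}\left(-\frac1v\right),
\]
where $d$ is the divisor function. We do not need it for Theorem \ref{th-main}, but it too follows from Theorem~\ref{th-binom}, with one more contour integral.

\begin{theo}[{\cite[Theorem 1.2]{DRR25}}]\label{th-psi}
The function $\psi_\chi$ extends holomorphically to $\C'=\C\setminus(-\infty,0]$, and for every $n\geq0$,
\[
\frac{\psi_\chi^{(n)}(1)}{n!}=\frac{\varphi(q)}{2\pi iq}\,\frac{(-1)^n}{n+1}+\mathscr B_\chi(n)+(-1)^n\sum_{j=0}^n\binom nj\mathscr B_{\bchi}(j),
\]
with
\[
\mathscr B_\chi(j)=\frac{(2\pi iq)^j}{\tau(\chi)(j+1)(j+1)!}\sum_{1\leq a,b\leq q}B_{j+1}\left(\frac aq\right)B_{j+1}\left(\frac bq\right)\chi(ab)\,\xi^{ab}.
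\]
\end{theo}

\subsection{What does the new proof bring?}

\begin{enumerate}
\item It is \emph{exact at each step}. There is no asymptotic expansion with a remainder to control, and there are no divergent terms to cancel.
\item It \emph{explains the shape of the formula}. The index $a$ labels the poles $a/q$ of a rational function of $e(z)$. The factor $B_k(b/q)$ comes from the Laurent coefficients there, and $B_k(a/q)$ from solving $P(z+1)-P(z)=z^n$. The term containing $\varphi(q)/q$ is the case $k=0$ of \eqref{def-W}.
\item It \emph{does not rely on primitivity}, except to factor a Gauss sum. Remark \ref{rem-imp} gives the formula for all non-principal characters.
\end{enumerate}

\subsection{Previous works and main ideas}

\subsubsection{The original proof}
In \cite{DRR25} the moments are expressed through the derivatives at $1$ of an auto-correlation function $A_\chi$. The functional equation of $L(\cdot,\chi)$ shows that $A_\chi$ is a multiple of $\psi_\chi$, in the manner of Bettin and Conrey \cite{BC13} for $\zeta$; the character modulo $4$ appears in Lewis and Zagier \cite{LZ19}. The series $E_\chi$ is then expanded near $\pm1$ by two applications of a shifted Euler--Maclaurin formula, proved there for this purpose. Two identities for Stirling numbers complete the argument. This is the only earlier proof of Theorem \ref{th-main} that we know of.

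We keep the first step, in the form of Lemma \ref{lem-planch}. It goes back to Ramanujan \cite{Ram15}, and was applied to the moments for $\zeta$ by Darses and Hillion \cite{DH24}. The substitution $h=e^w-1$ in Section \ref{sec-main} also comes from \cite{DH24,DRR25}. Everything between these two steps is replaced by the computation in Section \ref{sec-binom}.

\subsubsection{Contour integrals}
Integrating over the boundary of a period strip, after inserting a solution of a difference equation, is a classical device, and so is the use of Bernoulli polynomials in it. For a quasi-periodic version, see \cite[Lemma 2.1]{GK15}. The closest application we know is by Darses and Hillion \cite[Section 5]{DH26}. They evaluate $\int_0^\infty dx/(\cosh mx\cosh nx)$ on a rectangle, with the multiplier $1$ or $z$, and obtain the integral of $(m/n)^{it}$ against $\nu_\chi$ for the character modulo $4$. They quote Theorem \ref{th-main} from \cite{DRR25}. The point of the present note is that a rectangle, with the multiplier $B_{n+1}(z)$, gives all the moments for all characters.

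The contour of Section \ref{sec-psi} is in the style of Siegel's proof of the transformation law of $\eta$ \cite{Sie54}, a method which Franke \cite{Fra21} developed for Eisenstein series.

\subsection{Additional notations, properties}

Apart from the residue theorem, we use the following standard facts.

For primitive $\chi$ and every $a\in\Z$ (see \cite[Chapter 9]{Dav80}),
\begin{equation}\label{gauss}
\sum_{b=1}^{q-1}\chi(b)\xi^{ab}=\bchi(a)\tau(\chi),\qquad\tau(\chi)\tau(\bchi)=\chi(-1)q.
\end{equation}
Applied to \eqref{def-W}, these relations give
\begin{equation}\label{W0}
W_0:=W_0(\chi)=W_0(\bchi)=-\chi(-1)\frac{\varphi(q)}{q}.
\end{equation}

The Bernoulli polynomials are defined by $xe^{yx}/(e^x-1)=\sum_{k\geq0}B_k(y)x^k/k!$. They satisfy $B_N(\frac12)=0$ for odd $N$, and
\begin{equation}\label{bern}
B_{n+1}(z+1)-B_{n+1}(z)=(n+1)z^n,\qquad B_{n+1}(y+u)=\sum_{k=0}^{n+1}\binom{n+1}{k}B_k(y)u^{n+1-k}.
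\end{equation}

Write $\mathcal M[f](s)=\int_0^\infty f(x)x^{s-1}dx$. If $f$ and $g$ are continuous on $[0,\infty)$ and decay exponentially, Plancherel's theorem in the variable $\log x$ gives
\begin{equation}\label{planch}
\int_0^\infty f(x)\overline{g(x)}\,dx=\frac1{2\pi}\int_{-\infty}^\infty\mathcal M[f]\left(\tfrac12+it\right)\overline{\mathcal M[g]\left(\tfrac12+it\right)}\,dt,
\end{equation}
and both sides converge absolutely. Finally, $|\Gamma(\frac12+it)|^2=\pi/\cosh(\pi t)$.

\subsection{Outline}
Section \ref{sec-F} writes $\mu_n(\chi)$ as an integral along the imaginary axis. Theorems \ref{th-binom} and \ref{th-main} are proved in Sections \ref{sec-binom} and \ref{sec-main}. Section \ref{sec-psi} deals with the period function, and Section \ref{sec-ex} gives examples.

\section{A periodic function and its relation with $L(\cdot,\chi)$}\label{sec-F}

\subsection{The function $F_\chi$}
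Set
\begin{equation}\label{def-F}
F_\chi(z)=\sum_{m\geq1}\chi(m)e(mz)=\sum_{b=1}^{q-1}\chi(b)\frac{e(bz)}{1-e(qz)}.
\end{equation}
The series converges for $\im z>0$. The last expression continues it to a meromorphic function on $\C$, of period $1$, with poles only in $\frac1q\Z$.

\begin{lemm}\label{lem-F}
We have $F_\chi(-z)=-\chi(-1)F_\chi(z)$, and each derivative $F_\chi^{(n)}(z)$, $n\geq0$, is $O(e^{-2\pi|\im z|})$ for $|\im z|\geq1$. For $a\in\Z$ and small $u\neq0$,
\[
F_\chi\left(\frac aq+u\right)=\sum_{k\geq0}c_k(a,\chi)u^{k-1},\qquad
c_k(a,\chi)=-\frac{(2\pi iq)^{k-1}}{k!}\sum_{b=1}^{q-1}B_k\left(\frac bq\right)\chi(b)\xi^{ab}.
\]
In particular $c_0(a,\chi)=-\bchi(a)\tau(\chi)/(2\pi iq)$, so $F_\chi$ is holomorphic at the integers.
\end{lemm}

\begin{proof}
For the parity, replace $b$ by $q-b$ in \eqref{def-F}. The bound follows from the series when $\im z\geq1$, and then from the parity when $\im z\leq-1$. At $z=a/q+u$, with $x=2\pi iqu$, the $b$th term of the finite sum in \eqref{def-F} is $-\chi(b)\xi^{ab}e^{xb/q}/(e^x-1)$. Expanding it in powers of $x$ gives $c_k(a,\chi)$, and \eqref{gauss} gives $c_0(a,\chi)$.
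\end{proof}

\subsection{A relation between $F_\chi$ and $\mu_n(\chi)$}

\begin{lemm}\label{lem-planch}
Let $H_n=F_\chi^{(n)}F_{\bchi}/n!$. The integral defining $\mu_n(\chi)$ converges absolutely, and
\[
\mu_n(\chi)=-2\pi i\int_{-i\infty}^{i\infty}z^nH_n(z)\,dz.
\]
\end{lemm}

\begin{proof}
For $x>0$ put $z=ix/2\pi$ and
\[
g_n(x)=\frac{z^n}{n!}F_\chi^{(n)}(z)=\frac1{n!}\sum_{m\geq1}\chi(m)(-mx)^ne^{-mx}.
\]
By Lemma \ref{lem-F}, $g_n$ extends continuously to $0$ and decays exponentially, so $\mathcal M[g_n]$ is holomorphic for $\re s>0$. Termwise integration for $\re s>1$, followed by analytic continuation, gives
\[
\mathcal M[g_n](s)=\frac{(-1)^n}{n!}\Gamma(s+n)L(s,\chi)=\binom{-s}{n}\Gamma(s)L(s,\chi),\qquad\re s>0.
\]
Hence \eqref{planch} reads $\mu_n(\chi)=2\int_0^\infty g_n(x)\overline{g_0(x)}\,dx$. The integrand equals $z^nH_n(z)$. This is an even function of $z$, because $z^nF_\chi^{(n)}(z)$ and $F_{\bchi}(z)$ have the same parity. It remains to note that $dx=-2\pi i\,dz$.
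\end{proof}

\section{Proof of Theorem \ref{th-binom}}\label{sec-binom}

Integrate $B_{n+1}H_n$ counterclockwise around the rectangle with vertices $\pm iT$ and $1\pm iT$, and let $T\to\infty$. By Lemma \ref{lem-F}, there is no pole on the contour and the horizontal sides contribute $o(1)$. Since $H_n$ has period $1$, the first identity in \eqref{bern} shows that the vertical sides together tend to $(n+1)\int_{-i\infty}^{i\infty}z^nH_n(z)\,dz$. Lemma \ref{lem-planch} therefore gives
\begin{equation}\label{res-sum}
(n+1)\,\mu_n(\chi)=4\pi^2\sum_{a=1}^{q-1}\Res_{z=a/q}\left(\frac{F_\chi^{(n)}(z)}{n!}\,F_{\bchi}(z)\,B_{n+1}(z)\right).
\end{equation}
At $z=a/q+u$, the three factors are
\[
\frac{(-1)^nc_0(a,\chi)}{u^{n+1}}+c_{n+1}(a,\chi)+O(u),\qquad
\sum_{k\geq0}c_k(a,\bchi)u^{k-1},\qquad
\sum_{k=0}^{n+1}\binom{n+1}{k}B_k\left(\frac aq\right)u^{n+1-k}.
\]
The coefficient of $u^{-1}$ in their product is
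\[
B_{n+1}\left(\frac aq\right)c_0(a,\bchi)\,c_{n+1}(a,\chi)+(-1)^n\sum_{k=0}^{n+1}\binom{n+1}{k}B_k\left(\frac aq\right)c_0(a,\chi)\,c_k(a,\bchi).
\]
Now the values of $c_0$ and $c_k$ in Lemma \ref{lem-F} show that, for every $k\geq0$,
\begin{equation}\label{W-c}
4\pi^2\sum_{a=1}^{q-1}B_k\left(\frac aq\right)c_0(a,\bchi)\,c_k(a,\chi)=W_k(\chi),
\end{equation}
and likewise with $\chi$ and $\bchi$ exchanged. Thus \eqref{res-sum} is the stated identity. \qed

\section{Proof of Theorem \ref{th-main}}\label{sec-main}

All series in this section are formal. Put
\[
\sigma_k(w)=\frac{e^{w/2}(e^w-1)^k}{k!}=\sum_{N\geq k}S_{-1/2}(N,k)\frac{w^N}{N!}.
\]
The second equality holds because $\sigma_k'=\sigma_{k-1}+(k+\frac12)\sigma_k$, with $\sigma_{-1}=0$, is the defining recurrence, and the values at $w=0$ agree.

Divide the identity of Theorem \ref{th-binom} by $n+1$, and use $\frac1{n+1}\binom{n+1}{k}=\frac1k\binom{n}{k-1}$ for $k\geq1$. Since $\sum_n\binom{n}{k-1}(-h)^n=(-h)^{k-1}(1+h)^{-k}$, we get
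\begin{equation}\label{gen-mu}
\sum_{n\geq0}\mu_n(\chi)h^n=W_0\frac{\log(1+h)}{h}+\sum_{k\geq1}\frac1k\left[W_k(\chi)h^{k-1}+W_k(\bchi)\frac{(-h)^{k-1}}{(1+h)^k}\right].
\end{equation}
Substitute $h=e^w-1$ and multiply by $e^{w/2}$. On the left we use
\[
e^{w/2}\sum_{n\geq0}\binom{-\frac12-it}{n}(e^w-1)^n=e^{-itw},
\]
which can be integrated against $\nu_\chi$ coefficient by coefficient, as each power of $w$ involves finitely many $n$. On the right we use $1+h=e^w$ and $-h/(1+h)=e^{-w}-1$. The result is
\[
\sum_{N\geq0}m_N(\chi)\frac{(-iw)^N}{N!}=W_0\frac{we^{w/2}}{e^w-1}+\sum_{k\geq1}\frac{(k-1)!}{k}\Big[W_k(\chi)\sigma_{k-1}(w)+W_k(\bchi)\sigma_{k-1}(-w)\Big].
\]
Comparing the coefficients of $w^N/N!$, we find
\begin{equation}\label{final}
m_N(\chi)=i^NB_N\left(\tfrac12\right)W_0+i^N\sum_{k=1}^{N+1}S_{-1/2}(N,k-1)\frac{(k-1)!}{k}\Big[W_k(\chi)+(-1)^NW_k(\bchi)\Big].
\end{equation}
We have $i^NB_N(\frac12)=(-1)^{\lfloor N/2\rfloor}B_N(\frac12)$, both sides being zero for odd $N$. Inserting \eqref{def-W} and \eqref{W0} in \eqref{final} gives Theorem \ref{th-main}. \qed

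\begin{rem}\label{rem-imp}
Let $\chi$ be any non-principal character modulo $q$, and put $\tau(a,\chi)=\sum_{b=1}^{q-1}\chi(b)\xi^{ab}$. Then $c_0(a,\chi)=-\tau(a,\chi)/(2\pi iq)$, which still vanishes when $q\mid a$. If we define $W_k(\chi)$ by \eqref{W-c}, orthogonality of additive characters gives
\[
W_0(\chi)=-\frac1{q^2}\sum_{a=1}^{q}\tau(a,\chi)\tau(a,\bchi)=-\frac1q\sum_{b=1}^{q}\chi(b)\bchi(-b)=-\chi(-1)\frac{\varphi(q)}{q},
\]
so \eqref{W0} remains true. Primitivity was used nowhere else. Hence Theorem \ref{th-main} holds for $\chi$ once $\mathscr T_{\chi,N}(ab)$ is replaced by $-i^N\left[\tau(a,\bchi)\chi(b)+(-1)^N\tau(a,\chi)\bchi(b)\right]$.
\end{rem}

\section{The period function: proof of Theorem \ref{th-psi}}\label{sec-psi}

Here $\chi$ is primitive again. For $v\in\C'$, let $r$ be the square root of $v$ with $\re r>0$, and set
\[
J(v)=\int_{-i\infty}^{i\infty}K(z)\,dz,\qquad K(z)=\frac1r\,F_\chi(rz)\,F_{\bchi}(z/r).
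\]
By Lemma \ref{lem-F}, $K$ has no pole on the imaginary axis and decays exponentially along it, locally uniformly in $v$. So $J$ is holomorphic on $\C'$.

\begin{lemm}\label{lem-J}
If $\im v>0$, then $J(v)=\chi(-1)\psi_\chi(v)$.
\end{lemm}

\begin{proof}
We close the contour by a large semicircle $|z|=R$ in the right half-plane. Fix $0<\delta<1/(4q)$. By Lemma \ref{lem-F} and periodicity, $F_\chi(z)$ and $F_{\bchi}(z)$ are $O(e^{-2\pi|\im z|})$ at distance at least $\delta$ from $\frac1q\Z$. There are arbitrarily large $R$ for which both $R|r|$ and $R/|r|$ are at distance at least $\delta$ from $\frac1q\Z$, since the other $R$ form a set of upper density at most $4q\delta<1$. Moreover $z\mapsto|\im(rz)|+|\im(z/r)|$ is a norm on the real vector space $\C$, because $r^2\notin\R$. For these $R$ we thus have $K(z)=O(e^{-\kappa R})$ on $|z|=R$, with a fixed $\kappa>0$. It follows that $J(v)$ is $-2\pi i$ times the sum of the residues of $K$ in $\re z>0$.

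The poles there are simple and lie among the points $mr/q$ and $m/(qr)$, $m\geq1$. By Lemma \ref{lem-F}, the residues at these points, multiplied by $-2\pi i$, are respectively
\[
\frac{\tau(\bchi)}{q}\,\chi(m)F_\chi\left(\frac{mv}{q}\right)\qquad\text{and}\qquad
-\frac{\chi(-1)\tau(\chi)}{qv}\,\bchi(m)F_{\bchi}\left(-\frac{m}{qv}\right).
\]
The series in \eqref{def-F} gives $\sum_{m\geq1}\chi(m)F_\chi(mv/q)=\tau(\chi)E_\chi(v)$, with absolute convergence. The same holds for $\bchi$ at $-1/v$. Summing over $m$ and using \eqref{gauss}, we obtain $J(v)=\chi(-1)E_\chi(v)-v^{-1}E_{\bchi}(-1/v)$, which is the claim.
\end{proof}

Thus $\chi(-1)J$ continues $\psi_\chi$ to $\C'$. For real $v>0$, replacing $z$ by $rz$ gives $J(v)=\int_{-i\infty}^{i\infty}F_\chi(vz)F_{\bchi}(z)\,dz$. We differentiate $n$ times at $v=1$, as the decay in Lemma \ref{lem-F} allows, and apply Lemma \ref{lem-planch}:
\[
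\frac{\psi_\chi^{(n)}(1)}{n!}=-\frac{\chi(-1)}{2\pi i}\,\mu_n(\chi).
\]
By \eqref{def-W}, \eqref{gauss} and \eqref{W0},
\[
-\frac{\chi(-1)}{2\pi i}\,W_0=\frac{\varphi(q)}{2\pi iq},\qquad
-\frac{\chi(-1)}{2\pi i}\,\frac{W_{j+1}(\chi)}{j+1}=\mathscr B_\chi(j).
\]
Theorem \ref{th-psi} now follows by taking the coefficient of $h^n$ in \eqref{gen-mu}. \qed

\section{Examples}\label{sec-ex}

\subsection{The character modulo $4$}
For the odd character $\chi_4$ we have $\tau(\chi_4)=2i$, and $\chi_4(c)\xi^c=i$ for odd $c$. Hence
\[
W_k(\chi_4)=\frac{(8\pi i)^k}{8\,k!}\left(B_k\left(\tfrac14\right)+B_k\left(\tfrac34\right)\right)^2,
\]
so that $W_0=\frac12$, $W_1=W_3=0$ and $W_2=-\pi^2/144$. Formula \eqref{final} gives
\[
m_0(\chi_4)=\frac12,\qquad m_2(\chi_4)=\frac1{24}+\frac{\pi^2}{72}=0.178744\ldots,
\]
in agreement with the table in \cite[Section 6]{DRR25}.

\subsection{An imprimitive character}
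Let $\chi$ be the non-principal character modulo $6$. Then $\tau(a,\chi)=2i\sin(\pi a/3)$, and Remark \ref{rem-imp} gives
\[
m_0(\chi)=\frac13+\frac{2\pi}{9\sqrt3}.
\]

\end{document}
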